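\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PPic}{\mathbf{Pic}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pone}{\mathbb{P}^{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}

\title{A short proof of the single-sink theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Terao's single-sink theorem: a non-cuspidal, non-CM isolated point on any modular curve forces an isolated point on the modular curve of the corresponding adelic Galois image. The main step is to show that an effective divisor on a curve fails to be isolated exactly when it lies in a suitable arithmetic progression of effective divisors, up to linear equivalence. This criterion covers $\Pone$-parametrized and AV-parametrized divisors at once, it is preserved by pullback and pushforward, and its proof does not require the curve to be geometrically connected.
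\end{abstract}

\maketitle

\section{Introduction}

\subsection{Isolated points on curves}

Faltings's theorem on subvarieties of abelian varieties \cite{Faltings} leaves two ways for a curve over a number field to have infinitely many points of a fixed degree. The points, regarded as divisors, may move in a linear system, or their classes may move in a translate of a positive rank abelian subvariety of the Jacobian; see Abramovich and Harris \cite{AH}. Points which move in these ways are called $\Pone$-parametrized and AV-parametrized. Bourdon, Ejder, Liu, Odumodu and Viray \cite{BELOV} gave the name isolated to the remaining points, and studied them on the modular curves $X_1(n)$. A general account is given by Viray and Vogt \cite{VV}.

\subsection{The single-sink theorem}

Terao \cite{Terao} extended this study to all of the modular curves $X_H$, including the geometrically disconnected ones. One curve turns out to decide whether a given non-CM $j$-invariant lies below an isolated point on any of them.

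\begin{theorem}[{Single-sink theorem, \cite[Theorem 1.1]{Terao}}] \label{thm:main}
Let $n \geq 1$ and $H \leq \GL_2(\Z/n\Z)$, and suppose that $x \in X_H$ is an isolated point which is neither a cusp nor a CM point. Choose any elliptic curve $E$ over $\Q(j(x))$ with $j$-invariant $j(x)$, and write $G \leq \GL_2(\Zhat)$ for the image of its adelic Galois representation. Then there is an isolated point $y \in X_G$ such that $j(y) = j(x)$ and $\Q(y) = \Q(j(x))$.
\end{theorem}

The proof in \cite{Terao} passes from $x$ to $y$ along the maps
\[
	X_H \longleftarrow X_{G \cap H} \longrightarrow X_G.
\]
According to \cite{Terao2}, where this argument is extended to further subgroups, it is also used in \cite[Theorem 38]{BHK}. We use the same diagram.

Most of the work in \cite{Terao} lies in showing that pullbacks and pushforwards of non-isolated divisors are non-isolated. For pullbacks of points on geometrically connected curves, this goes back to \cite[Theorem 4.3]{BELOV}. Two difficulties arise in general. Firstly, the pushforward of an AV-parametrized divisor need not be AV-parametrized. This leads to a case analysis involving the norm map between Picard schemes, the Mordell--Weil theorem and the Brauer group. Secondly, $X_{G \cap H}$ can be geometrically disconnected even when $X_G$ and $X_H$ are not. To handle this, the divisor and Picard schemes of such curves are identified with Weil restrictions in \cite[Appendix A]{Terao}.

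\subsection{Progressions of divisors}

We remove both difficulties by giving a single description of the two kinds of parametrized divisors.

\begin{theorem} \label{thm:intro_criterion}
An effective divisor $D$ on a curve over a number field is non-isolated if and only if there are a divisor $\Delta$ and effective divisors
\[
	D_i \sim D + i \Delta \qquad (i \in \Z)
\]
such that $D_0 = D$ and no divisor occurs infinitely often among the $D_i$.
\end{theorem}

Such a sequence can be pulled back and pushed forward term by term, after which Theorem \ref{thm:main} is a comparison of two degrees. No morphism between Picard schemes is needed. Neither are Weil restrictions, Brauer groups, the Mordell--Weil theorem, or the lemmas on products of subgroups in \cite[Section 3]{Terao}.

The ingredients of the proof of Theorem \ref{thm:intro_criterion} are classical, but we are not aware of an earlier statement of it. We assume only standard facts about divisors, Picard schemes and modular curves, which are stated below, together with Serre's open image theorem, which is needed for $X_G$ to be defined. Results of \cite{Terao} are cited for attribution only.

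\subsection{Outline}

Section \ref{sec:divisors} proves Theorem \ref{thm:intro_criterion} and deduces a mapping theorem for isolated points. Section \ref{sec:modular} recalls the curves $X_H$ and computes the degrees of their points. Section \ref{sec:sink} combines the two to prove Theorem \ref{thm:main}.

\subsection{Notation}

We write $k$ for a number field and $\Gal_k$ for its absolute Galois group. A \textbf{curve} over $k$ is a smooth, projective, integral $k$-scheme $X$ of dimension one, which may be geometrically disconnected. A divisor on $X$ is an integer combination of closed points, or equivalently, a $\Gal_k$-invariant divisor on $X_{\bar{k}}$. Degrees are taken over $k$. We write $D \sim D'$ if $D' - D = \divisor(f)$ for some $f \in k(X)^{\times}$. Subgroups of $\GL_2(\Z/n\Z)$ are identified with their preimages in $\GL_2(\Zhat)$.

\section{Isolated divisors} \label{sec:divisors}

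In this section we recall the definition of isolated divisors, restate it in terms of progressions, and apply the restatement to maps of curves.

\subsection{Definitions}

Let $X$ be a curve over $k$, and let $C_1, \dots, C_r$ be the connected components of $X_{\bar{k}}$. The formation of the Picard scheme $\PPic_X$ and of its identity component $\PPic_X^0$ commutes with field extensions, and over $\bar{k}$ these are the products of the corresponding schemes for the curves $C_s$; see \cite[Chapters 8 and 9]{BLR}. Thus $\PPic_X(\bar{k})$ is the divisor class group of $X_{\bar{k}}$, with its natural Galois action, and $\PPic_X^0$ is the abelian variety of classes having degree zero on every $C_s$. A divisor $D$ on $X$ has a class $[D] \in \PPic_X(k)$.

Let $\W_X \subset \PPic_X$ be the image of the Abel map. Its geometric points are the classes of effective divisors on $X_{\bar{k}}$. It is closed, since over $\bar{k}$ its intersection with each component of the Picard scheme is either empty or the image of a projective variety $\prod_s \Sym^{d_s} C_s$.

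\begin{definition}[{\cite[Definition 4.1]{BELOV}, \cite[Definition 2.2]{Terao}}]
An effective divisor $D$ on $X$ is
\begin{enumerate}
	\item \textbf{$\Pone$-parametrized} if $[D'] = [D]$ for some effective divisor $D' \neq D$ on $X$;
	\item \textbf{AV-parametrized} if $[D] + A \subset \W_X$ for some abelian subvariety $A \subset \PPic_X^0$ of positive rank, that is, with a $k$-point of infinite order;
	\item \textbf{isolated} if it is neither.
\end{enumerate}
A closed point is isolated if it is isolated as a divisor.
\end{definition}

Two standard facts take us from classes back to divisors; compare \cite[Section 3.2]{VV} and \cite[Theorem A.6]{Terao}.

\begin{lemma} \label{lem:descent}
Let $X$ be a curve over $k$.
\begin{enumerate}
	\item If $D$ is a divisor on $X$ with $[D] \in \W_X$, then $D$ is linearly equivalent to an effective divisor on $X$. If $[D] = 0$, then $D \sim 0$.
	\item Every $a \in \PPic_X(k)$ has a positive multiple which is the class of a divisor on $X$.
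\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $H^0(X, \OO(D)) \otimes_k \bar{k} = H^0(X_{\bar{k}}, \OO(D)) \neq 0$. As $k(X)$ is a field, this gives $f \in k(X)^{\times}$ with $D + \divisor(f) \geq 0$. If $[D] = 0$, this effective divisor has degree zero, and so is zero.

For (2), represent $a$ by a divisor on $X_{\bar{k}}$. It has finitely many Galois conjugates, all of class $a$, and their sum is a divisor on $X$.
\end{proof}

\subsection{Progressions}

We now give a name to the sequences in Theorem \ref{thm:intro_criterion}, and prove that theorem.

\begin{definition}
A \textbf{progression through $D$} is a sequence $(D_i)_{i \in \Z}$ of effective divisors on $X$, in which no divisor occurs infinitely often, such that $D_0 = D$ and $D_i \sim D + i\Delta$ for some divisor $\Delta$ on $X$ and all $i$.
\end{definition}

\begin{theorem} \label{thm:criterion}
An effective divisor $D$ on $X$ is non-isolated if and only if there is a progression through $D$.
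\end{theorem}

\begin{proof}
Suppose that $D$ is $\Pone$-parametrized. By Lemma \ref{lem:descent}(1), the space $H^0(X, \OO(D))$ contains a non-constant function $f$. It also contains $1$, so the divisors
\[
	D_i = D + \divisor(1 + i f)
\]
are effective. They are distinct, because no two of the functions $1 + if$ have constant ratio. They therefore form a progression through $D$, with $\Delta = 0$.

Suppose that $[D] + A \subset \W_X$, where $A$ has positive rank. By Lemma \ref{lem:descent}(2), there is a divisor $\Delta$ on $X$ whose class lies in $A(k)$ and has infinite order. By Lemma \ref{lem:descent}(1), each $D + i\Delta$ is linearly equivalent to an effective divisor $D_i$, and we may take $D_0 = D$. The $D_i$ have distinct classes, so they form a progression through $D$.

Conversely, let $D_i \sim D + i\Delta$ be a progression through $D$. On each component of $X_{\bar{k}}$, the degree of $D + i\Delta$ is non-negative for all $i \in \Z$, so the degree of $\Delta$ is zero. Hence $[\Delta] \in \PPic_X^0(k)$.

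If $[\Delta]$ has finite order $m$, the divisors $D_{mi}$ all have class $[D]$. They cannot all equal $D$, so $D$ is $\Pone$-parametrized.

If $[\Delta]$ has infinite order, consider the Zariski closure of $\Z \cdot [\Delta]$, which is an algebraic subgroup of $\PPic_X^0$. Its identity component $A$ is an abelian subvariety of finite index in it. Thus $A$ contains a positive multiple of $[\Delta]$, and has positive rank. The closed set $\W_X$ contains $[D] + i[\Delta]$ for every $i$, so it contains $[D] + A$. Hence $D$ is AV-parametrized.
\end{proof}

\begin{remark}
The definition of a progression involves the scheme $X$ but not the field $k$. Consequently, $D$ is isolated over $k$ if and only if it is isolated over the field of constants $H^0(X, \OO_X)$. This is the last assertion of \cite[Theorem 2.7]{Terao}; we will not need it.
\end{remark}

\subsection{Maps between isolated points}

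The next result combines the conclusions on isolated points of \cite[Theorem 4.3]{BELOV} and \cite[Theorems 2.15 and 2.16]{Terao}, which are the cases where $q$ or $p$ is the identity. The finiteness statement in its proof corresponds to \cite[Lemma 2.9]{Terao}.

\begin{theorem} \label{thm:mapping}
Let $p : C \to Y$ and $q : C \to X$ be finite morphisms of curves over $k$. Let $z \in C$ be a closed point, put $y = p(z)$ and $x = q(z)$, and assume that
\[
	\deg(p) \deg(y) \leq \deg(x).
\]
If $x$ is isolated, then so is $y$.
\end{theorem}

\begin{proof}
Consider the additive map $T = q_{\ast} p^{\ast}$ from divisors on $Y$ to divisors on $X$. It preserves effectivity and multiplies degrees by $\deg(p)$. It also preserves linear equivalence, as $T(\divisor(f))$ is the divisor of the norm of $f \circ p$ from $k(C)$ to $k(X)$; see \cite[Proposition 1.4]{Fulton}. For a given $D'$, only finitely many effective divisors $D$ satisfy $T(D) = D'$, since these have a fixed degree and are supported on the finite set $p(q^{-1}(\operatorname{Supp} D'))$. Therefore $T$ takes a progression through $y$ to a progression through $T(y)$.

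The effective divisor $T(y)$ contains $x$ and has degree at most $\deg(x)$, so $T(y) = x$. By Theorem \ref{thm:criterion}, if $y$ is not isolated, then neither is $x$.
\end{proof}

\section{Modular curves} \label{sec:modular}

Let $H$ be an open subgroup of $\GL_2(\Zhat)$, of level dividing $n$. The modular curve of full level $n$ is a curve over $\Q$, and is a Galois cover of the $j$-line with group $\GL_2(\Z/n\Z)/\{\pm I\}$. Its quotient by $H$ is the curve $X_H$, which does not depend on $n$. We use the following standard properties; see \cite[Chapter IV, Section 3]{DR} and \cite[Section 2.3]{RSZB}.

\begin{enumerate}
	\item[(M1)] The non-cuspidal points of $X_H(\Qbar)$ are the classes $[E, \alpha]_H$ of pairs consisting of an elliptic curve $E/\Qbar$ and an isomorphism $\alpha : \varprojlim_m E[m] \to \Zhat^2$. We have $[E, \alpha]_H = [E', \alpha']_H$ if and only if $\alpha' \varphi \alpha^{-1} \in H$ for some isomorphism $\varphi : E \to E'$. An element $\sigma \in \Gal_{\Q}$ sends $[E, \alpha]_H$ to $[\sigma E, \alpha \sigma^{-1}]_H$.
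	\item[(M2)] If $H \leq H'$, the rule $[E, \alpha]_H \mapsto [E, \alpha]_{H'}$ defines a finite morphism $X_H \to X_{H'}$ over $\Q$ of degree $[\pm H' : \pm H]$. In particular, $X_H \to X_{\pm H}$ is an isomorphism.
	\item[(M3)] Conjugate subgroups give curves which are isomorphic over $\Q$, compatibly with their maps to the $j$-line.
\end{enumerate}

\begin{notation} \label{not:setup}
For the rest of the paper, $E$ is an elliptic curve over $F = \Q(j(E)) \subset \Qbar$ with $j(E) \notin \{0, 1728\}$, and $\alpha$ is as in (M1). We let $G$ be the image of the adelic Galois representation
\[
	\rho : \Gal_F \to \GL_2(\Zhat), \qquad \sigma \mapsto \alpha \sigma \alpha^{-1}.
\]
For every open subgroup $H$, we let $x_H \in X_H$ be the closed point below $[E, \alpha]_H$.
\end{notation}

The degree of $x_H$ is known; see \cite[Theorem 4.24]{Terao} and \cite[Section 2]{Calger}. In our setting it follows directly from (M1).

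\begin{lemma} \label{lem:degree}
The stabilizer of $[E, \alpha]_H$ in $\Gal_{\Q}$ is $\rho^{-1}(\pm H)$. Consequently,
\[
	\deg(x_H) = [F : \Q] \, [G : G \cap \pm H],
\]
and $\Q(x_H) = F$ whenever $G \leq H$.
\end{lemma}

\begin{proof}
An element of the stabilizer fixes $j(E)$, and so lies in $\Gal_F$. For $\sigma \in \Gal_F$ we have $\sigma E = E$, and the only automorphisms of $E$ over $\Qbar$ are $\pm 1$. By (M1), such a $\sigma$ fixes $[E, \alpha]_H$ if and only if $\alpha \sigma^{-1} \alpha^{-1} \in \pm H$, that is, $\rho(\sigma) \in \pm H$. The residue field of $x_H$ is the fixed field of the stabilizer, which gives the other two assertions.
\end{proof}

\section{Isolated points on modular curves} \label{sec:sink}

\subsection{The single-sink theorem}

We first prove the theorem in the more precise form of \cite[Theorem 5.3]{Terao}, which names the isolated point on $X_G$.

\begin{theorem} \label{thm:sink}
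Assume that $E$ does not have complex multiplication, and let $H$ be an open subgroup of $\GL_2(\Zhat)$. If $x_H$ is isolated, then so is $x_G$.
\end{theorem}

\begin{proof}
The group $G$ is open by Serre's theorem \cite{Serre}, and by (M2) we may assume that $-I \in H$. The morphisms $p : X_{G \cap H} \to X_G$ and $q : X_{G \cap H} \to X_H$ send $x_{G \cap H}$ to $x_G$ and $x_H$. We have $\deg(p) = [\pm G : \pm(G \cap H)] \leq [G : G \cap H]$, so Lemma \ref{lem:degree} gives
\[
	\deg(p) \deg(x_G) \leq [G : G \cap H] \, [F : \Q] = \deg(x_H).
\]
Now apply Theorem \ref{thm:mapping}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $j(E) = j(x)$, we have $x = x_H$ for some choice of $\alpha$, by (M1). Changing $\alpha$ conjugates $G$, so by (M3) we may assume that $G$ is defined using this choice. The point $y = x_G$ has $j$-invariant $j(x)$. It is isolated by Theorem \ref{thm:sink}, and its residue field is $\Q(j(x))$ by Lemma \ref{lem:degree}.
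\end{proof}

\subsection{Other subgroups}

The same comparison of degrees also yields the two companions of the single-sink theorem proved in \cite{Terao}, and we close by recording this. A generalization of a similar kind is developed in \cite{Terao2}. We keep Notation \ref{not:setup}, and now allow $E$ to have complex multiplication.

\begin{theorem} \label{thm:general}
Let $H$ and $K$ be open subgroups of $\GL_2(\Zhat)$ such that $-I \in H$, $G \cap H \leq K$ and $K = (K \cap G)(K \cap H)$. If $x_H$ is isolated, then so is $x_K$.
\end{theorem}

\begin{proof}
The group $K \cap G$ acts transitively on $K/(K \cap H)$, and the stabilizer of the trivial coset is $G \cap H$. Hence $p : X_{K \cap H} \to X_K$ has degree at most $[K \cap G : G \cap H]$. By Lemma \ref{lem:degree},
\[
	\deg(p) \deg(x_K) \leq [K \cap G : G \cap H] \, [F : \Q] \, [G : K \cap G] = \deg(x_H),
\]
and Theorem \ref{thm:mapping} applies to the point $x_{K \cap H}$.
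\end{proof}

Let $N$ be a normal subgroup of $\GL_2(\Zhat)$. If $N$ is open and $N \leq H$, we may take $K = GN$, which gives \cite[Theorem 5.4]{Terao}. When $N$ is the kernel of reduction modulo $n$, this is the analogue of Theorem \ref{thm:main} for the mod-$n$ Galois image. If instead $N \leq \pm G$, we may take $K = NH$, which gives the level-lowering result \cite[Theorem 5.6]{Terao}.

\end{document}
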